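\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\R{{\mathcal R}}
\def\e{\varepsilon}
\def\k{\kappa}
\def\G{\Gamma}
\def\Om{\Omega}
\def\om{\omega}
\def\z{\zeta}
\def\ev{{\mathrm{ev}}}
\def\cb{{\mathrm{cb}}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

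\title{Strictly local observables in the $T\bar T$ deformation\\ of chiral conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Buchholz-Lechner-Summers deformation of a chiral conformal field theory is a
wedge-local net with S-matrix $e^{i\k P\otimes P}$, known in physics as the $T\bar T$
deformation. We prove that it is strictly local whenever the chiral components can be
realized in $N$ free fermions: the vacuum is cyclic for the algebra of every double cone
of area greater than $CN\k$, where $C$ is a universal constant. This covers the
$U(1)$-current net, the loop group nets of $SU(n)$ and all Virasoro nets.

The split property for wedges fails in these models. In its place we show that the vacuum
state on the minimal tensor product of two opposite wedge algebras depends
norm-continuously on their separation.
\end{abstract}

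\section{Introduction}

A basic problem of quantum field theory is to decide which scattering matrices belong to
theories with observables in bounded regions. In two dimensions it can be reduced to a
question on inclusions of von Neumann algebras. One constructs the algebra of a wedge and
assigns to a double cone the intersection of two opposite wedge algebras \cite{Bor92}. The
model is strictly local if these intersections generate the Hilbert space from the vacuum.
For large classes of massive models this has been proved through modular nuclearity, in
general for double cones above a minimal size \cite{BL04,Lec08,AL17}, or through the split
property for wedges \cite{Tan14}. Neither tool applies to massless waves, because an
inclusion of wedge algebras then contains the half-line inclusions of the chiral
components, which are never split (see \cite{LS22}).

The simplest massless example with momentum-dependent scattering arises when the
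deformation of Grosse-Lechner and Buchholz-Lechner-Summers (BLS) \cite{GL07,BLS11} is
applied to a chiral conformal net. Dybalski and Tanimoto \cite{DT11} showed that it is
asymptotically complete in the sense of waves \cite{Buc75}, with S-matrix
$e^{i\k P\otimes P}$. Tanimoto \cite{Tan12} found an explicit formula for its wedge algebra
and left its strict locality open. The same S-matrix later appeared as that of an
infinitely long string \cite{DFG12} and of the $T\bar T$ deformation \cite{SZ17,CNST16}.
The available evidence has pointed against local observables. Dubovsky, Flauger and
Gorbenko argued that this theory has no local off-shell observables \cite{DFG12}, and the
correlation functions computed in \cite{AB23} have a non-local behaviour at large momentum.
On the rigorous side, the BLS deformation is not strictly local in higher dimensions
\cite{BLS11}, and Lechner and Scotford proved that its analogue on a light ray has no
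nontrivial local observables at all \cite{LS22}.

In this paper we show that the two-dimensional model is nevertheless strictly local.
Suppose that the chiral components can be realized in $N$ free Majorana fermions, as is the
case for the $U(1)$-current net, the loop group nets of $SU(n)$ and all Virasoro nets. Then
the vacuum is cyclic for the algebra of every double cone of area greater than $CN\k$, with
a universal constant $C$ (Theorem \ref{th:main}). The local algebras generate the wedge
algebras, so the local net has the full S-matrix $e^{i\k P\otimes P}$. For free fields the
threshold has the same dependence on $N$ and $\k$ as the square of the inverse Hagedorn
temperature \cite{DFG12}. We make no claim about smaller double cones or pointlike fields.

The idea is to regard the vacuum as a state on the tensor product of two opposite wedge
algebras and to vary their separation. If two such states have distance less than $2$,
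there is a nonzero operator which commutes with one wedge algebra and translates the other,
and local observables can be built from it. To estimate the distance we make the separation
complex. A change of one of its lightlike components can be expanded in annihilation
operators. Our key lemma trades each of them for a completely bounded map of the wedge
algebra, at the price of a complex shift of the other component. This gives an inequality
with the unknown norms on both sides, which can be solved when the area exceeds $CN\k$.

Some ingredients are familiar. Commutators with the field of the opposite wedge, combined
with Cauchy's formula, are central in \cite{Lec08}. Lemma \ref{lm:cb} is an estimate of
Calder\'on-Vaillancourt type, as used in \cite{Rie93}. Our infrared cutoff is a
Longo-Witten endomorphism \cite{LW11}, and the first step of Lemma \ref{lm:subspace} is the
Reeh-Schlieder argument of \cite{BLM11,LS22}.

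Section \ref{preliminaries} introduces the models and the norms. Section \ref{cb-maps}
contains the key lemma and the inequality that follows from it. In Section \ref{continuity}
we prove the norm continuity of the vacuum state, and in Section \ref{local} we deduce
strict locality. Section \ref{conclusion} lists some remaining problems.

\section{Preliminaries}\label{preliminaries}

\subsection{The deformed Borchers triples}

Our terminology for nets and Borchers triples is that of \cite{Tan12}. Let $\A_1,\A_2$ be
M\"obius covariant nets on $S^1=\RR\cup\{\infty\}$, acting on $\H_1,\H_2$. On
$\H_1\otimes\H_2$ we have the product vacuum $\Om$ and the generators $P_1,P_2\ge0$ of the
translations of the two factors. We put $T_j(\z)=e^{i\z P_j}$ for $\im\z\ge0$. In the
coordinates $u=(t_0-t_1)/\sqrt2$, $v=(t_0+t_1)/\sqrt2$, translations act by $T_1(u)T_2(v)$
and the right wedge is $\RR_-\times\RR_+$. For $\k>0$ let
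\[
S_\k=e^{i\k P_1P_2},\qquad
\M_\k=\bigl(\A_1(\RR_-)\otimes1\bigr)\vee S_\k\bigl(1\otimes\A_2(\RR_+)\bigr)S_\k^*.
\]
By \cite[Section 4.2]{Tan12}, this defines an asymptotically complete Borchers triple with
S-matrix $S_\k$, unitarily equivalent to the BLS deformation of $\A_1\otimes\A_2$. Every
double cone is a translate of some $O_{a,b}=(0,a)\times(-b,0)$ with $a,b>0$. Its area is
$ab$ and its algebra is
\[
\A_\k(O_{a,b})=\M_\k'\cap\Ad T(a,b)(\M_\k),\qquad T(a,b):=T_1(a)T_2(-b).
\]

We need two standard results. {\bf Borchers' theorem} \cite{Bor92} says that the modular
group of the wedge algebra of a Borchers triple acts on the translations as the Lorentz
boosts. {\bf Takesaki's theorem} \cite[Theorem IX.4.2]{Tak} has the following consequence.
Let $\Om$ be cyclic and separating for $\N$, and let $\LL\subset\N$ be a von Neumann
subalgebra invariant under the modular group. Then $y\in\N$ and
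$y\Om\in\overline{\LL\Om}$ imply $y\in\LL$.

The commutant of the wedge algebra is known \cite{BLS11,Tan12}. We include a proof which
also covers fermionic algebras.

\begin{lemma}\label{lm:commutant}
Let $\PP_j\subset B(\H_j)$ be von Neumann algebras for which the vacuum is cyclic and
separating, with $\Ad T_1(-t)(\PP_1)\subset\PP_1$ and $\Ad T_2(t)(\PP_2)\subset\PP_2$ for
$t\ge0$. Then $\Om$ is cyclic and separating for
$\M=(\PP_1\otimes1)\vee S_\k(1\otimes\PP_2)S_\k^*$, and
$\M'=S_\k(\PP_1'\otimes1)S_\k^*\vee(1\otimes\PP_2')$.
\end{lemma}

\begin{proof}
Call the last algebra $\N$. It commutes with $\M$, as one sees by decomposing $S_\k$ over
the spectrum of $P_2$ or of $P_1$. Since $S_\k$ fixes $\H_1\otimes\Om_2$ and
$\Om_1\otimes\H_2$ pointwise, $\Om$ is cyclic for both algebras. If $y\in\M'$ commutes with
$T_2$, it restricts on $\H_1\otimes\Om_2$ to some $y_1\in\PP_1'$, and
$y=S_\k(y_1\otimes1)S_\k^*$ because $\Om$ separates $\M'$. Thus $S_\k(\PP_1'\otimes1)S_\k^*$
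is the subalgebra of $\M'$ fixed by $\Ad T_2$. Likewise $1\otimes\PP_2'$ is the subalgebra
fixed by $\Ad T_1$. Both are modular invariant by Borchers' theorem, so $\N=\M'$ by
Takesaki's theorem.
\end{proof}

\subsection{Free fermions and their subnets}

Let $\H_0$ be the antisymmetric Fock space over $L^2(\RR_+,dp)\otimes\CC^N$, with
annihilation operators $c_j(p)$, second quantization $\G$, parity $\Theta=\G(-1)$ and
translations $T_0(t)=e^{itP_0}=\G(e^{itp})$. We write $c_j(h)=\int h(p)c_j(p)dp$ and
$c_j^*(h)=\int h(p)c_j^*(p)dp$. The Majorana fields are
\[
\psi_j(g)=c_j^*(\hat g)+c_j\bigl(\hat g(-\,\cdot)\bigr),\qquad
\hat g(p)=(2\pi)^{-1/2}\int g(v)e^{ipv}dv .
\]
They satisfy $\{\psi_j(g),\psi_k(g')\}=\delta_{jk}\int gg'$, $\|\psi_j(g)\|\le\|g\|_2$ and
$\Ad T_0(t)(\psi_j(g))=\psi_j(g(\cdot-t))$. We call $j$ the flavour and often omit it. Let
$\F(I)$ be the von Neumann algebra generated by the fields supported in $I$, and let
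$\F(I)^\ev$ and $\H_0^\ev$ denote the even parts. The vacuum is cyclic and separating for
$\F(\RR_\pm)$, and $\F(\RR_\mp)'=Z_0\F(\RR_\pm)Z_0^*$, where $Z_0$ is $1$ on even and $i$ on
odd vectors \cite{Ara70,Was98}.

A {\bf fermionic realization of rank $N$} of a M\"obius covariant net $\A_0$ consists of
von Neumann algebras $\PP_\pm\subset\F(\RR_\pm)^\ev$ and a closed subspace of $\H_0^\ev$
which contains the vacuum and is invariant under $\PP_\pm$ and $T_0$. We require that, on
this subspace, $\PP_\pm$, $T_0$ and the vacuum are jointly unitarily equivalent to
$\A_0(\RR_\pm)$, the translations and the vacuum of $\A_0$.

\begin{example}
Such realizations pass to subnets and to tensor products, and the rank can always be
increased. The $U(1)$-current net has one of rank $2$ (see \cite{BT13}), and the loop group
net of $SU(n)$ at level $k$ has one of rank $2nk$ \cite{Was98}. The Virasoro nets with
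$c<1$ are cosets in products of $SU(2)$ nets \cite{KL04}. Those with $c\ge1$ embed on the
real line in the $U(1)$-current net, covariantly under translations and preserving the
vacuum state \cite{BSM90}, \cite[Section 5.3]{CLTW12}.
\end{example}

Until Section \ref{main-result} we work on $\H=\H_0\otimes\H_0$ with $\k=1$ and $S=S_1$.
We put $Z=Z_0\otimes Z_0$ and
\begin{align*}
\M&=\bigl(\F(\RR_-)\otimes1\bigr)\vee S\bigl(1\otimes\F(\RR_+)\bigr)S^*,\\
\R&=S\bigl(\F(\RR_+)\otimes1\bigr)S^*\vee\bigl(1\otimes\F(\RR_-)\bigr),\qquad \N=Z\R Z^*.
\end{align*}
Lemma \ref{lm:commutant} gives $\N=\M'$. Let $J$ be the complex conjugation of wave
functions on $\H$. It reflects the supports of test functions, and $JSJ=S^*$. Hence
\[
x\mapsto\check x=JS^*x^*SJ\quad(x\in\M),\qquad y\mapsto\check y=Z^*yZ\quad(y\in\N)
\]
are a linear anti-isomorphism and an isomorphism onto $\R$, and
\begin{equation}\label{eq:check}
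x^*\Om=SJ\check x\Om,\qquad y\Om=Z\check y\Om .
\end{equation}
A {\bf word} in $\R$ is a product of operators $S(\psi_j(g)\otimes1)S^*$ with
$g\in C_c^\infty(\RR_+)$ and $1\otimes\psi_j(g)$ with $g\in C_c^\infty(\RR_-)$. The words in
$\M$ and $\N$ are the preimages of words in $\R$. By Kaplansky's theorem, each element of
these algebras is the $*$-strong limit of a bounded sequence of linear combinations of
words.

\subsection{Functionals on a pair of wedge algebras}

For $R\in B(\H)$ we define a functional on the algebraic tensor product $\M\odot\N$ by
\[
\om[R](x\otimes y)=\<x^*\Om,Ry\Om\>,\qquad\text{and we put}\quad
\om_{a,\beta}=\om[T_1(a)T_2(\beta)].
\]
For $a,b>0$, the functional $\om_{a,-b}$ is the vacuum state in the representation
\[
\pi_{a,b}(x\otimes y)=x\,\Ad T(a,b)(y).
\]
For $\e\ge0$ we use the norm $\|z\|_\e=\|z\|_{\min}+\e\|z\|_\wedge$ on $\M\odot\N$, where
$\|\cdot\|_{\min}$ is the minimal C$^*$-norm and $\|\cdot\|_\wedge$ is the projective norm.
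The dual norm, which may be infinite, is also written $\|\cdot\|_\e$. We are interested in
$\e=0$. The case $\e>0$ only provides the a priori bound $\|\om[R]\|_\e\le\|R\|/\e$. For
completely bounded maps $\Phi'$ of $\M$ and $\Phi$ of $\N$,
\begin{equation}\label{eq:tensor}
\|(\Phi'\otimes\Phi)(z)\|_\e\le\|\Phi'\|_\cb\|\Phi\|_\cb\|z\|_\e .
\end{equation}

There are two symmetries. First, let $\Lambda$ be the product of $SJ$ and the flip of the
tensor factors. This antiunitary fixes $\Om$ and preserves both $\M$ and $\N$. Therefore,
for functions $\chi_1,\chi_2$ on $\RR_+$ bounded by $1$,
\begin{equation}\label{eq:flip}
\|\om[\G(\chi_1)\otimes\G(\chi_2)]\|_\e=\|\om[\G(\bar\chi_2)\otimes\G(\bar\chi_1)]\|_\e,
\qquad \|\om_{a,\beta}\|_\e=\|\om_{-\bar\beta,-\bar a}\|_\e .
\end{equation}
Secondly, let $U_0(s)$ be the dilations, with $\Ad U_0(s)(P_0)=sP_0$. The boosts
$V(s)=U_0(s)\otimes U_0(1/s)$ commute with $S$ and preserve $\M$, $\N$ and $\Om$.

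\begin{lemma}\label{lm:boost}
Let $w\mapsto R^w\in B(\H)$ be bounded and weakly continuous on the quadrant
$\{w\ne0:0\le\arg w\le\pi/2\}$ and holomorphic in its interior. Assume that
$R^{sw}=\Ad V(s)(R^w)$ for $s>0$.
\begin{itemize}
\item[(a)] If $\|\om[R^1]\|_\e\le1$, then
$\|\om[R^{e^{i\theta}}]\|_\e\le\|\om[R^i]\|_\e^{2\theta/\pi}$ for $0<\theta<\pi/2$.
\item[(b)] If $\om[R^1]$ is hermitian, then $\|\om[R^1]\|_\e\le\|\om[R^i]\|_\e$.
\end{itemize}
\end{lemma}

\begin{proof}
The norm of $\om[R^w]$ depends only on $\arg w$. So (a) is the three lines theorem for
$\om[R^w](z)$ in the variable $\log w$. In case (b), this function extends to the right
half-plane by the value $\overline{\om[R^w](z^*)}$ at $\bar w$. The extension is bounded and
holomorphic, and the Phragm\'en-Lindel\"of principle applies.
\end{proof}

Finally, for $\beta$ in the upper half-plane $\CC_+$ we write
\[
\rho(\beta)=|\re\beta|/\im\beta .
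\]

\section{Annihilation operators and completely bounded maps}\label{cb-maps}

In this Section all fields and annihilation operators act on the first tensor factor,
unless indicated otherwise.

\subsection{The key lemma}

Let $\gamma=\Ad(\Theta\otimes1)$. We fix a flavour, and for $w\in L^2(\RR)$ and $y\in B(\H)$
we put
\[
d_w(y)=\psi(w)y-\gamma(y)\psi(w).
\]
This is a normal graded derivation with $\|d_w\|_\cb\le2\|w\|_2$. It commutes with left and
right multiplication by functions of $P_2$. It annihilates the letters of a word, except
that for the chosen flavour
\[
d_w\bigl(S\psi(g)S^*\bigr)=\int w(v)g(v-P_2)\,dv .
\]
For $\z\in\CC_+$ let $e_\z(v)=(2\pi)^{-1/2}e^{i\z v}1_{v>0}$ and $d_\z=d_{e_\z}$. Then
$\|d_\z\|_\cb\le(\pi\im\z)^{-1/2}$. For a word $y\in\R$,
\begin{equation}\label{eq:word}
d_\z(y)=\sum_k\pm\,\hat g_k(\z)\;y_{<k}\,T_2(\z)\,y_{>k}.
\end{equation}
The sum runs over the letters $S\psi(g_k)S^*$ of the chosen flavour, and $y_{<k}$, $y_{>k}$
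are the subwords to their left and right. For words, \eqref{eq:word} also defines $d_t(y)$
for real $t$. By iteration, $d_{\z_n}\cdots d_{\z_1}(y)$ is bounded and holomorphic on
$\CC_+^n$ and strongly continuous up to the boundary. Since
$\{c(p),S\psi(g)S^*\}=\hat g(p)T_2(p)$, we have
\begin{equation}\label{eq:annihilate}
d_{p_n}\cdots d_{p_1}(y)\Om=c(p_n)\cdots c(p_1)y\Om\qquad(p_1,\dots,p_n>0).
\end{equation}

In general $d_\z(y)$ does not belong to $\R$. The next Lemma corrects this by translations.

\begin{lemma}\label{lm:cb}
Let $\z\in\CC_+$, and let $F$ be a smooth function supported in a square of side $6\ell$
contained in $[0,\infty)^2$. There is a normal map $\Phi_F:\R\to\R$, given on words by
\begin{equation}\label{eq:Phi}
\Phi_F(y)=\iint\frac{F(r,r')}{r-r'-\z}\;T_2(-r)\,d_{r-r'}(y)\,T_2(r')\,dr\,dr',
\end{equation}
and with a universal constant $C$ it satisfies
\[
\|\Phi_F\|_\cb\le C\ell\,(\im\z)^{-1/2}\max_{|\alpha|\le2}\ell^{|\alpha|}\|\partial^\alpha F\|_\infty .
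\]
\end{lemma}

\begin{proof}
For $r\ge0$, the map $\tau_r=\Ad T_2(-r)$ sends $\R$ into itself. We have
\[
T_2(-r)\,y_{<k}\,T_2(r-r')\,y_{>k}\,T_2(r')=\tau_r(y_{<k})\,\tau_{r'}(y_{>k}),
\]
so the right-hand side of \eqref{eq:Phi} lies in $\R$.

For the bound, first take $F(r,r')=f_1(r)f_2(r')$ with compactly supported
$f_1,f_2\in L^2(\RR_+)$. Put $\tilde f_1(v)=\int f_1(r)e^{-irv}dr$,
$\tilde f_2(v)=\int f_2(r)e^{irv}dr$ and $w_s=e_\z(\cdot-s)$. On $B(\H)$ define
\begin{equation}\label{eq:kraus}
\Phi(y)=i\int\tilde f_1(P_2-s)\,d_{w_s}(y)\,\tilde f_2(P_2-s)\,ds .
\end{equation}
Because $\int|\tilde f_j(P_2-s)|^2ds=2\pi\|f_j\|_2^2$, the Cauchy-Schwarz inequality at each
matrix level shows that $\Phi$ is normal and that
\[
\|\Phi\|_\cb\le2\pi\|f_1\|_2\|f_2\|_2\,(\pi\im\z)^{-1/2}.
\]
For a word $y$, Fourier inversion applied to each $g_k$ gives
\[
d_{w_s}(y)=\frac1{2\pi i}\int\frac{e^{-its}}{t-\z}\,d_t(y)\,dt .
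\]
We insert this in \eqref{eq:kraus} and integrate over $s$ by Plancherel's theorem. The
result is \eqref{eq:Phi}. By normality, $\Phi(\R)\subset\R$.

In general, expand $F$ in a Fourier series on its square. Each term is a multiple of a
product $f_1(r)f_2(r')$ with $\|f_1\|_2\|f_2\|_2=6\ell$. The sum of the moduli of the
coefficients is at most a constant times
$\max_{|\alpha|\le2}\ell^{|\alpha|}\|\partial^\alpha F\|_\infty$.
\end{proof}

We now represent $d_\z$, acting on the vacuum, by maps of $\R$. The point of the estimate
\eqref{eq:shift} below is that large real shifts come with large imaginary ones.

\begin{lemma}\label{lm:key}
There is a universal constant $C_0\ge1$ with the following property. Let $0<\im\z\le\ell$.
Then there are a countable disjoint union $X$ of circles, a positive measure $\mu$ on $X$,
continuous functions $\beta:X\to\CC_+$ and $m:X\to[1,\infty)$, and a norm-continuous family
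of normal complete contractions $\Phi_\sigma:\R\to\R$, $\sigma\in X$, such that
\begin{equation}\label{eq:key}
T_2(24i\ell)\,Dd_\z(y)\Om=\int_XT_2(\beta(\sigma))\,D\bigl(\Phi_\sigma(y)\bigr)\Om\;d\mu(\sigma)
\end{equation}
for every $y\in\R$ and every product $D$ of maps $d_{\z'}$, possibly empty. Moreover,
\begin{equation}\label{eq:shift}
|\re\beta|\le|\z|+20\sqrt m\,\im\beta,\qquad \int_Xe^{m/2}d\mu\le C_0(\im\z)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The data will not depend on $y$, so by normality we may assume that $y$ is a word. For
$\im t\ge0$ put
\[
W(t)=\Bigl(1-i\,\frac{t-\re\z}{\ell}\Bigr)^{2/3},\qquad H(t)=e^{-W(t)}\,T_2\bigl(12i\ell W(t)\bigr).
\]
We have $|\arg W|\le\pi/3$, $\re W\ge1$, $|W'|\le2/(3\ell)$ and $W(\z)\in[1,2]$. The function
$H$ is holomorphic and decays rapidly. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
H(\z)\,Dd_\z(y)\Om=\frac1{2\pi i}\int_\RR\frac{H(t)}{t-\z}\,Dd_t(y)\Om\,dt .
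\end{equation}

Fix $\theta\in C_c^\infty(-1,1)$ with $\sum_{k\in\ZZ}\theta(\cdot-k)=1$, so that
$\int\theta=1$. For $k\in\ZZ$ put
\[
W_k=(1-ik)^{2/3},\qquad m_k=\re W_k,\qquad r_k=|\re\z|+(|k|+3)\ell,
\]
\[
\theta_k(r,t)=\frac1\ell\,\theta\Bigl(\frac{r-r_k}\ell\Bigr)\theta\Bigl(\frac{t-\re\z}\ell-k\Bigr),
\qquad b(r,t)=r+12i\ell W(t).
\]
Then, for real $t$,
\begin{equation}\label{eq:partition}
H(t)=\sum_k\int\theta_k(r,t)\,e^{-W(t)}\,T_2(b(r,t))\,T_2(-r)\,dr .
\end{equation}
On the support of $\theta_k$ we have $|W(t)-W_k|\le2/3$, so $b(r,t)$ is within $9\ell$ of
$r_k+12i\ell W_k$. Let $X_k$ be the circle of radius $10\ell$ about this point. Using
$|k|\le3m_k^{3/2}$ and $|\im W_k|\le\sqrt3\,m_k$, we find for $\beta\in X_k$ that
\[
\im\beta\ge2\ell m_k,\qquad
|\re\beta|\le|\z|+37\ell m_k^{3/2}\le|\z|+20\sqrt{m_k}\,\im\beta .
\]
For $\beta\in X_k$ define
\[
F_{k,\beta}(r,r')=\frac{\theta_k(r,r-r')\,e^{-W(r-r')}}{\beta-b(r,r-r')} .
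\]
This function is supported in the square of side $6\ell$ with centre
$(r_k,\,r_k-\re\z-k\ell)$, and this square lies in $[0,\infty)^2$. For $|\alpha|\le2$ we have
$\ell^{|\alpha|}|\partial^\alpha F_{k,\beta}|\le C\ell^{-2}e^{-m_k}$. By Lemma \ref{lm:cb},
\[
\|\Phi_{F_{k,\beta}}\|_\cb\le C'\ell^{-1}(\im\z)^{-1/2}e^{-m_k},
\]
with universal constants $C,C'$.

In \eqref{eq:partition} we express $T_2(b(r,t))$ by Cauchy's formula on $X_k$, and we insert
the result in \eqref{eq:cauchy}. Since $D$ commutes with multiplication by $T_2$ and
$T_2(r')\Om=\Om$, we obtain
\[
H(\z)\,Dd_\z(y)\Om=\frac1{(2\pi i)^2}\sum_k\oint_{X_k}T_2(\beta)\,D\bigl(\Phi_{F_{k,\beta}}(y)\bigr)\Om\,d\beta .
\]
Now multiply by $e^{W(\z)}T_2\bigl(12i\ell(2-W(\z))\bigr)$. This moves the circles upwards and
costs a factor of at most $e^2$. After normalizing the maps and setting $m=m_k$ on $X_k$, we
get \eqref{eq:key}. Each circle has length $20\pi\ell$, and $\sum_ke^{-m_k/2}<\infty$ because
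$m_k\ge|k|^{2/3}/2$. This proves \eqref{eq:shift}.
\end{proof}

\subsection{Several annihilation operators}

Let $R=R_1\otimes R_2$ be a contraction such that $R_2$ commutes with $P_0$. For words
$x\in\M$ and $y\in\N$, positive momenta, fixed flavours and $\beta\in\CC_+$, consider
\[
G_\beta(\mathbf p',\mathbf p)(x\otimes y)=
\bigl\<c(p'_{n'})\cdots c(p'_1)x^*\Om,\;RT_2(\beta)\,c(p_n)\cdots c(p_1)y\Om\bigr\>.
\]
We have $c(p)S=T_2(p)Sc(p)$, $c(p)J=Jc(p)$ and $c(p)Z=-iZc(p)(\Theta\otimes1)$. By
\eqref{eq:check} and \eqref{eq:annihilate}, $G_\beta$ is therefore the boundary value of
\begin{multline}\label{eq:G}
G_\beta(\boldsymbol\z',\boldsymbol\z)(x\otimes y)\\
=\epsilon_n\Bigl\<SJ\,d_{\z'_{n'}}\cdots d_{\z'_1}(\check x)\Om,\;
RT_2\Bigl(\beta-\sum_j\z'_j\Bigr)Z\,d_{\z_n}\cdots d_{\z_1}(\gamma^n(\check y))\Om\Bigr\>,
\end{multline}
where $\epsilon_n$ is a constant phase. Formula \eqref{eq:G} makes sense for all $x\in\M$ and
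$y\in\N$, provided the variables are in $\CC_+$ and $\sum_j\im\z_j'<\im\beta$. It is
holomorphic in these variables and separately normal in $x$ and $y$. We also have the
trivial bound
\begin{equation}\label{eq:trivial}
|G_\beta(\boldsymbol\z',\boldsymbol\z)(x\otimes y)|\le\|x\|\,\|y\|\prod_\z(\pi\im\z)^{-1/2}.
\end{equation}
Here and below, $\z$ runs through all $\nu=n+n'$ variables.

\begin{proposition}\label{pr:legs}
Let $\e\ge0$, $K\ge1$, $h>0$ and $\nu\ge1$. Suppose that
$\|\om[RT_2(\beta')]\|_\e\le Me^{K\rho(\beta')}$ whenever $\im\beta'\ge h$. If
$\im\beta\ge3h$ and all variables satisfy $0<\im\z\le h/(24\nu)$, then
\[
\|G_\beta(\boldsymbol\z',\boldsymbol\z)\|_\e\le
Me^{200K^2+K|\re\beta|/h}\prod_\z C_0(\im\z)^{-1/2}e^{2K|\z|/h}.
\]
\end{proposition}

\begin{proof}
Take $\ell=h/(24\nu)$. In \eqref{eq:G} we split off the factor $T_2(ih)=T_2(24i\ell)^\nu$ and
apply Lemma \ref{lm:key} successively to $\z_1,\dots,\z_n$ and to $\z'_1,\dots,\z'_{n'}$.
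Note that $\<SJT_2(\beta)\xi,\eta\>=\<SJ\xi,T_2(\beta)\eta\>$. Thus
$G_\beta(\boldsymbol\z',\boldsymbol\z)$ is an integral over $\nu$ copies of the data of
Lemma \ref{lm:key}. The integrand is
\[
\epsilon_n\,\om[RT_2(\beta')]\circ(\Phi'\otimes\Phi),\qquad
\beta'=\beta-\sum_j\z_j'-ih+\sum_{j=1}^\nu\beta_j,
\]
where $\Phi'$ and $\Phi$ are complete contractions of $\M$ and $\N$. We have used that the
completely bounded norm does not change on passing to the opposite algebra.

Now $\im\beta'\ge h+\sum_j\im\beta_j$. By \eqref{eq:shift},
\[
\rho(\beta')\le\frac{|\re\beta|+2\sum_\z|\z|}{h}+20\max_j\sqrt{m_j}.
\]
Furthermore, $20K\max_j\sqrt{m_j}\le200K^2+\frac12\sum_jm_j$. The claim follows from the
hypothesis, \eqref{eq:tensor} and \eqref{eq:shift}.
\end{proof}

\subsection{Changing the separation}

Let $\Sigma_\ell$ be the path which runs straight from $0$ to $(1+i)\ell$ and then
horizontally to $+\infty+i\ell$. We put
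\[
K_0=72\,C_0^2N .
\]
It will be essential that the coefficient of $\rho(a)$ in the next Proposition does not
depend on $K$.

\begin{proposition}\label{pr:transfer}
Let $\e\ge0$, $K\ge1$, $\lambda\ge1$ and $a,\beta\in\CC_+$ with
$\im a\,\im\beta\ge300\max\{K,K_0\}$. Let $R_2$ be a contraction commuting with $P_0$, and let
$\chi,\chi'$ be functions on $\RR_+$ bounded by $1$. Assume that $\delta=\chi-\chi'$ extends
continuously to the closed region between $\RR_+$ and $\Sigma_{1/|a|}$, holomorphically in
its interior, with
\begin{equation}\label{eq:delta}
|\delta(\z)|\le6\min\{1,\lambda|a\z|\}\,e^{-\im a\,\re\z}.
\end{equation}
If $\|\om[\G(\chi')\otimes R_2T_0(\beta')]\|_\e\le Me^{K\rho(\beta')}$ whenever
$\im\beta'\ge\frac13\im\beta$, then
\[
\|\om[\G(\chi)\otimes R_2T_0(\beta)]\|_\e\le
M\exp\bigl(200K^2+K_0\lambda+K_0\rho(a)+3K\rho(\beta)\bigr).
\]
\end{proposition}

\begin{proof}
Put $R=\G(\chi')\otimes R_2$ and $h=\frac13\im\beta$. On each subspace of fixed particle
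number, expanding $\prod_j(\chi'(p_j)+\delta(p_j))$ gives
\[
\G(\chi)=\sum_{n\ge0}\frac1{n!}\sum_{\rm flavours}\int_{\RR_+^n}
c^*(p_1)\cdots c^*(p_n)\,\G(\chi')\,c(p_n)\cdots c(p_1)\prod_j\delta(p_j)\,dp_j .
\]
We evaluate this on words and shift the contours, using \eqref{eq:G}. The result is
\begin{equation}\label{eq:expansion}
\om[\G(\chi)\otimes R_2T_0(\beta)]=\om[RT_2(\beta)]+
\sum_{n\ge1}\frac1{n!}\sum_{\rm flavours}\int_{\Sigma_{\ell_n}^n}
G_\beta(\boldsymbol\z,\boldsymbol\z)\prod_j\delta(\z_j)\,d\z_j,
\end{equation}
where $\ell_n=\min\{1/|a|,\,h/(48n)\}$.

On these contours $|\z|\le\sqrt2\re\z$, so $e^{4K|\z|/h}\le e^{\im a\,\re\z/2}$ by our
assumption on $\im a\,\im\beta$. Treating the two pieces of the contour separately, we get
\[
I_n:=\int_{\Sigma_{\ell_n}}|\delta(\z)|\,e^{4K|\z|/h}\,\frac{|d\z|}{\im\z}
\le12\lambda+\frac{12}{\ell_n\im a}
\le24(\lambda+\rho(a))+\frac{1728\,n}{\im a\,\im\beta}.
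\]
Thus $NC_0^2I_n\le A+Bn$, where $A=\frac13K_0(\lambda+\rho(a))\ge1$ and $2eB\le\frac12$.
Since $(A+Bn)^n\le(2A)^n+(2Bn)^n$ and $n^n\le e^nn!$,
\begin{equation}\label{eq:sum}
1+\sum_{n\ge1}\frac{(NC_0^2I_n)^n}{n!}\le e^{2A}+1\le e^{3A}.
\end{equation}
By \eqref{eq:trivial}, \eqref{eq:sum} and dominated convergence, the identity
\eqref{eq:expansion} extends from words to all of $\M\odot\N$. Proposition \ref{pr:legs}
with $\nu=2n$ bounds the norm of its $n$-th term by
$Me^{200K^2+3K\rho(\beta)}(NC_0^2I_n)^n/n!$. The claim follows from \eqref{eq:sum}.
\end{proof}

\section{Continuity of the vacuum state}\label{continuity}

From now on we fix
\[
L=1200K_0,\qquad \D_s=\{(a,\beta)\in\CC_+^2:\im a\,\im\beta\ge s\}.
\]
Thus $L$ is a universal multiple of $N$.

\subsection{The minimal tensor product}

We do not assume that $\M$ is injective, so the next statement needs a proof.

\begin{proposition}\label{pr:min}
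If $a,b>0$ and $ab\ge L$, then $\|\om_{a,-b}\|_0=1$. Hence $\om_{a,-b}$ and its GNS
representation $\pi_{a,b}$ extend to $\M\otimes_{\min}\N$.
\end{proposition}

\begin{proof}
For $\mu>0$ consider the family
\[
R^w=\G\Bigl(\frac{wp}{wp+i\mu}\,e^{iawp}\Bigr)\otimes\G\Bigl(\frac{p}{p-i\mu w}\,e^{-ibp/w}\Bigr).
\]
It satisfies the general assumptions of Lemma \ref{lm:boost}.

First we show that $\om[R^1]$ is positive. Let $\hat\M,\hat\N$ be the wedge algebras for $2N$
flavours. Their subalgebras generated by the first $N$ flavours restrict to $\M$ and $\N$ on
$\H$. The restriction is injective because $\Om$ is separating, so we may regard
$\M\subset\hat\M$ and $\N\subset\hat\N$. The matrix
\[
r(p)=\frac1{p+i\mu}\begin{pmatrix}p&i\mu\\ i\mu&p\end{pmatrix}\otimes1_N
\]
is unitary for real $p$, is bounded and holomorphic on $\CC_+$, and satisfies
$r(-p)=\overline{r(p)}$. Hence $\G(r)$ acts on the fields by $\hat g\mapsto r\hat g$, which
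preserves support in $\RR_+$. Likewise $\G(\bar r)$ preserves support in $\RR_-$. So
$Y=\G(re^{iap})\otimes\G(\bar re^{-ibp})$, which commutes with the S-matrix and with the
parities, satisfies $Y\hat\N Y^*\subset\hat\N$. The compression of $Y$ to $\H$ is $R^1$.
Therefore $\om[R^1](x\otimes y)=\<\Om,xYyY^*\Om\>$ is a state on $\M\odot\N$.

Next we show that $\|\om[R^i]\|_0<\infty$. With $\varphi(p)=p/(p+\mu)$ we have
$R^i=\G(\varphi e^{-ap})\otimes\G(\varphi e^{-bp})$. The functional $\om[\G(0)\otimes\G(0)]$
is a product state, so it has norm $1$. For $\im a'\ge b/3$, apply Proposition
\ref{pr:transfer} at the point $(a',\beta)$, with $\beta$ imaginary and large, and with
\[
\chi=\varphi e^{ia'p},\quad\chi'=0,\quad R_2=\G(0),\quad K=1,\quad\lambda=\max\{1,3/(\mu b)\}.
\]
Together with \eqref{eq:flip}, this gives a constant $M_\mu$ such that
\[
\|\om[\G(0)\otimes\G(\varphi)T_0(\beta')]\|_0\le M_\mu e^{K_0\rho(\beta')}\qquad(\im\beta'\ge b/3).
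\]
Apply the Proposition again at the point $(ia,ib)$, with $\chi=\varphi e^{-ap}$, $\chi'=0$,
$R_2=\G(\varphi)$ and $K=K_0$. This shows that $\|\om[R^i]\|_0<\infty$.

By Lemma \ref{lm:boost}(b), $\om[R^1]$ is bounded for the minimal norm. Being a state, it
has norm $1$. As $\mu\to0$, it converges pointwise to $\om_{a,-b}$.
\end{proof}

\subsection{Complex separations}

\begin{theorem}\label{th:bound}
There is a constant $M$, depending only on $N$, such that
\[
\|\om_{a,\beta}\|_0\le Me^{3K_0(\rho(a)+\rho(\beta))}\qquad\text{for }(a,\beta)\in\D_L .
\]
\end{theorem}

\begin{proof}
Let $K=4K_0$, so that $L=300K$. For $\e>0$ the number
\[
M_\e=\sup_{(a,\beta)\in\D_{2L}}\|\om_{a,\beta}\|_\e\,e^{-K(\rho(a)+\rho(\beta))}
\]
is at most $1/\e$. We first prove a bound on a larger domain and with a smaller exponent:
\begin{equation}\label{eq:improve}
\|\om_{a,\beta}\|_\e\le C_NM_\e\,e^{3K_0(\rho(a)+\rho(\beta))}\qquad\text{on }\D_L,
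\end{equation}
where $C_N$ does not depend on $\e$.

For any $a\in\CC_+$, the pair $\chi=e^{iap}$, $\chi'=e^{-6p\im a}$ satisfies \eqref{eq:delta}
with $\lambda=4$. So Proposition \ref{pr:transfer}, with $R_2=1$, reduces the first argument
$a$ to $6i\im a$. By \eqref{eq:flip}, it can equally be applied to the second argument.

Let $(a,\beta)\in\D_L$ and $a'=6i\im a$, and let $\im\beta'\ge\frac13\im\beta$. Then
$(a',\beta')\in\D_{2L}$. Whenever $\im a''\ge\frac13\im a'$, the point $(a'',6i\im\beta')$ is
also in $\D_{2L}$, and the norm there is at most $M_\e e^{K\rho(a'')}$. We apply the
Proposition to the second argument of $(a',\beta')$. As $\rho(a')=0$, we get
\[
\|\om_{a',\beta'}\|_\e\le M_\e\,e^{200K^2+4K_0}\,e^{K_0\rho(\beta')}.
\]
This is the hypothesis needed to apply the Proposition to the first argument of
$(a,\beta)$, with $K_0$ in place of $K$. The conclusion implies \eqref{eq:improve}.

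It remains to show that $M_\e$ is bounded, for then we can let $\e\to0$ in
\eqref{eq:improve}. Suppose that $M_k:=M_{\e_k}\to\infty$. Choose $(a_k,\beta_k)\in\D_{2L}$
and $z_k$ with
\[
\|z_k\|_{\e_k}\le1,\qquad
|\om_{a_k,\beta_k}(z_k)|\ge\tfrac12M_k\,e^{K(\rho(a_k)+\rho(\beta_k))}.
\]
Since $K>3K_0$, the bound \eqref{eq:improve} shows that $\rho(a_k)$ and $\rho(\beta_k)$ are
bounded. It also shows that the holomorphic functions
\[
f_k(a,\beta)=M_k^{-1}\,\om_{a\im a_k,\;\beta\im\beta_k}(z_k)
\]
are locally uniformly bounded on the interior of $\D_{1/2}$, which is convex. A subsequence
converges locally uniformly to a holomorphic function $f$. The points
$(a_k/\im a_k,\beta_k/\im\beta_k)$ stay in a compact subset of this domain, and
$|f_k|\ge\frac12$ there. Hence $f\ne0$.

Now let $A,B>0$ and $0<\theta<\pi/2$ with $AB\sin^2\theta>\frac12$. We apply Lemma
\ref{lm:boost}(a) to $R^w=T_1(wA\im a_k)\,T_2(-B\im\beta_k/w)$, using Proposition
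\ref{pr:min} at $w=1$ and \eqref{eq:improve} at $w=i$. It gives
\[
|f_k(Ae^{i\theta},-Be^{-i\theta})|\le M_k^{-1}(C_NM_k)^{2\theta/\pi}\longrightarrow0 .
\]
So for an open set of $\beta$, the function $f(\cdot,\beta)$ vanishes on a half-line. This
forces $f=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cr:continuity}
The states $\om_{a,-b}$ on $\M\otimes_{\min}\N$ depend norm-continuously on $a,b>0$ in the
region $ab>L$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:bound} and Cauchy's estimates, $\om_{a,\beta}$ is norm-continuous in the
interior of $\D_L$. Lemma \ref{lm:boost}(b), applied to
$R^w=T_1(aw)T_2(-b/w)-T_1(a'w)T_2(-b'/w)$, gives
$\|\om_{a,-b}-\om_{a',-b'}\|_0\le\|\om_{ia,ib}-\om_{ia',ib'}\|_0$.
\end{proof}

\section{Strictly local observables}\label{local}

\subsection{The local subspace}

For $\xi=(a,b)\in\RR_+^2$ we write $|\xi|=ab$ and
\[
\B(\xi)=\pi_\xi(\M\odot\N)'=\N\cap\Ad T(\xi)(\M),\qquad \H_\xi=\overline{\B(\xi)\Om}.
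\]
These algebras increase with $a$ and $b$. For $s>0$ let $\LL_s\subset\N$ be generated by the
$\B(\xi)$ with $|\xi|<s$, and let $\K_s=\overline{\LL_s\Om}$. By Borchers' theorem, $\LL_s$ is
invariant under the modular group $\Delta^{it}$ of $\N$. So by Takesaki's theorem,
\begin{equation}\label{eq:takesaki}
y\in\N,\quad y\Om\in\K_s\quad\Longrightarrow\quad y\in\LL_s .
\end{equation}

\begin{lemma}\label{lm:subspace}
All the spaces $\H_\xi$ with $|\xi|>L$ and $\K_s$ with $s>L$ coincide.
\end{lemma}

\begin{proof}
Let $|\xi|<|\xi'|$ and $k\in\B(\xi)$. For $t$ in some open interval we have
$\Ad\Delta^{it}(k)\in\B(\xi')$. Since $\Delta^{it}k\Om$ extends analytically to a strip, it
lies in $\H_{\xi'}$ for all $t$. Thus $\H_\xi\subset\H_{\xi'}$. It follows that the closure
of $\bigcup_{|\xi|<s}\H_\xi$ is invariant under each $\B(\xi)$ with $|\xi|<s$, and so equals
$\K_s$. In particular,
\[
\K_{|\xi|}\subset\H_\xi\subset\K_s\quad(|\xi|<s),
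\]
and $\K_s$ is left-continuous in $s$. It therefore suffices to find, for each $s>L$, some
$\xi'$ with $|\xi'|>s$ and $\H_{\xi'}\subset\K_s$.

By Corollary \ref{cr:continuity} there are $\xi,\xi'$ with $L<|\xi|<s<|\xi'|$ whose vacuum
states have distance less than $2$. Let $\Hom(\xi,\xi')\subset\N$ be the space of
intertwiners from $\pi_\xi$ to $\pi_{\xi'}$. It contains some $X$ with $\<\Om,X\Om\>\ne0$.
Otherwise the two states would have orthogonal supports in the von Neumann algebra generated
by $\pi_\xi\oplus\pi_{\xi'}$, and their distance would be $2$.

Choose $\eta_0\in\RR_+^2$ with $|\xi+\eta_0|<s$. For $0<\eta<\eta_0$ (componentwise), the
translate $X_\eta=\Ad T(\eta)(X)$ belongs to
\[
\Hom(\xi+\eta,\xi'+\eta)\subset\Hom(\xi+\eta_0,\xi'+\eta_0).
\]
Let $k\in\B(\xi')$. For two such points $\eta,\eta'$ we get
$(kX_\eta)^*X_{\eta'}\in\B(\xi+\eta_0)$, and hence
\[
(kX_\eta)^*\,T(\eta')X\Om\in\K_s .
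\]
By the spectrum condition this extends from an open set of $\eta'$ to all $\eta'\in\RR^2$.
The ergodic mean of $T(\eta')X\Om$ is a nonzero multiple of $\Om$, so
$(kX_\eta)^*\Om\in\K_s$. By \eqref{eq:takesaki}, $kX_\eta\in\LL_s$, and thus
$kT(\eta)X\Om\in\K_s$. The same argument in the variable $\eta$ now gives $k\Om\in\K_s$.
\end{proof}

We denote this common subspace by $\K$, and its projection by $e$.

\subsection{Two-particle vectors}

To identify $\K$, we show that bilinears in the free fields are approximately local in long
double cones. Fix $a>0$ and real functions $f,g\in C_c^\infty(0,a)$. Consider the
self-adjoint normal ordered product $U=i:\!\psi_j(f)\psi_k(g)\!:\otimes\,1$ and the
functional
\[
\phi_b(z)=\<U\Om,\pi_{a,b}(z)\Om\>-\<\Om,\pi_{a,b}(z)U\Om\>.
\]

\begin{lemma}\label{lm:bilinear}
We have $\|\phi_b\|_0\to0$ as $b\to\infty$.
\end{lemma}

\begin{proof}
The operator $SUS^*$ commutes with $\M$, the operator $U$ commutes with $\Ad T(a,b)(\N)$, and
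$SUS^*\Om=U\Om$. Hence
\[
\phi_b=\om[(SBS^*-B)T_2(-b)],\qquad B=UT_1(a).
\]
Moving $T_1(a)$ to the left of the annihilation operators, we write $B$ as a linear
combination of four operators of the forms
\[
c^*(u_1)c^*(u_2)T_1(a),\qquad c^*(u_1)T_1(a)c(u_2),\qquad T_1(a)c(u_1)c(u_2).
\]
Each $u_j$ is the Fourier transform of one of $f$, $g$, $f(a-\cdot)$, $g(a-\cdot)$. All of
these belong to $C_c^\infty(0,a)$. Define $B^w$ by replacing $a$ with $wa$ and $u_j(p)$ with
$w^{1/2}u_j(wp)$. The latter functions are bounded in $L^2(\RR_+)$, because
$|u_j(\z)|\le C(1+|\z|)^{-1}$ for $\im\z\ge0$. So $R^w=(SB^wS^*-B^w)T_2(-b/w)$ satisfies the
general assumptions of Lemma \ref{lm:boost}. As $i\phi_b$ is hermitian, we get
$\|\phi_b\|_0\le\|\om[R^i]\|_0$.

We have $Sc^*(p)S^*=c^*(p)T_2(p)$ and $Sc(p)S^*=c(p)T_2(-p)$. After a shift of contours as in
\eqref{eq:expansion}, $\om[R^i]$ is therefore a linear combination of four integrals
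\[
\int_{\Sigma_1\times\Sigma_1}u_1(i\z_1)u_2(i\z_2)\,
\bigl(G_{ib+t}(\z_1,\z_2)-G_{ib}(\z_1,\z_2)\bigr)\,d\z_1d\z_2,\qquad t=\pm\z_1\pm\z_2 .
\]
Here $G$ is given by \eqref{eq:G} with $R=T_1(ia)$ and $\nu=2$. The primed variables, which
enter $t$ with a plus sign, are those of the creation operators. On the contour,
$|u_j(i\z)|\le Ce^{-c\re\z}$ for some $c>0$.

For large $b$, Theorem \ref{th:bound} provides the hypothesis of Proposition \ref{pr:legs}
with $\e=0$, $h=b/4$ and $K=3K_0$. Its conclusion holds for all $\beta$ within distance $b/8$
of the segment from $ib$ to $ib+t$. Cauchy's estimate in $\beta$ gives
\[
\|G_{ib+t}(\z_1,\z_2)-G_{ib}(\z_1,\z_2)\|_0\le
\frac{C|t|}{b}\prod_{j=1,2}(\im\z_j)^{-1/2}e^{C|\z_j|/b},
\]
with $C$ independent of $b$. Thus each integral has norm $O(1/b)$.
\end{proof}

\begin{proposition}\label{pr:even}
The space $\K$ contains $\H_0^\ev\otimes\H_0^\ev$.
\end{proposition}

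\begin{proof}
Let $U$ be as above and $ab>L$. By Lemma \ref{lm:subspace}, $e$ belongs to
$\B(a,b)'=\pi_{a,b}(\M\otimes_{\min}\N)''$. By Kaplansky's theorem, the functional
$Y\mapsto\<U\Om,Y\Om\>-\<\Om,YU\Om\>$ has norm $\|\phi_b\|_0$ on this algebra. Take
$Y=(1-e)xe$ with $x\in\M$. Since $Y^*\Om=0$, we obtain
\[
|\<U\Om,(1-e)x\Om\>|\le\|\phi_b\|_0\,\|x\|.
\]
The left-hand side does not depend on $b$, so it vanishes by Lemma \ref{lm:bilinear}. As
$\M\Om$ is dense, $U\Om\in\K$.

Fix $s>L$. We have $SUS^*\in\N$ and $SUS^*\Om=U\Om$, so $SUS^*\in\LL_s$ by
\eqref{eq:takesaki}. As $a$, $f$, $g$ and the flavours vary, these operators generate
$S(\F(\RR_+)^\ev\otimes1)S^*$. The antiunitary $\Lambda$ maps $\B(a,b)$ onto $\B(b,a)$, so it
preserves $\LL_s$. Hence $\LL_s$ also contains $1\otimes\F(\RR_-)^\ev$. These two algebras
generate $\H_0^\ev\otimes\H_0^\ev$ from $\Om$.
\end{proof}

\subsection{Strict locality of the deformed nets}\label{main-result}

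\begin{theorem}\label{th:main}
There is a universal constant $C$ with the following property. Let $\A_1,\A_2$ be M\"obius
covariant nets with fermionic realizations of rank $N$, and let $\k>0$. Then $\Om$ is cyclic
and separating for $\A_\k(O)$, for every double cone $O$ of area greater than $CN\k$. In
particular, the BLS deformation of $\A_1\otimes\A_2$ is strictly local.
\end{theorem}

\begin{proof}
Let $C=L/N$ and $O=O_{a,b}$ with $ab>L\k$. Conjugation by $U_0(\k)\otimes1$ takes $S$ to
$S_\k$ and $T_1(t)$ to $T_1(\k t)$, and it preserves the half-line algebras and the even
subspace. Let $\M$, $\N$ and $\B(a,b)$ now denote the fermionic algebras defined with $S_\k$.
By Lemma \ref{lm:subspace} and Proposition \ref{pr:even}, the closure of $\B(a,b)\Om$ contains
$\H_0^\ev\otimes\H_0^\ev$.

We identify $\H_1$ and $\H_2$ with the subspaces of $\H_0^\ev$ given by the realizations, and
we denote the corresponding algebras by $\PP_{1,\pm}$ and $\PP_{2,\pm}$. The projection $E$
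onto $\H_1\otimes\H_2$ commutes with $S_\k$ and the translations. So it commutes with
\[
(\PP_{1,-}\otimes1)\vee S_\k(1\otimes\PP_{2,+})S_\k^*\subset\M,\qquad
S_\k(\PP_{1,+}\otimes1)S_\k^*\vee(1\otimes\PP_{2,-})\subset\N .
\]
On the range of $E$, these algebras restrict to $\M_\k$ and $\M_\k'$. For the second one we
use Lemma \ref{lm:commutant} and Haag duality on $S^1$. Hence, for $k\in\B(a,b)$, the
compression $EkE$ commutes with $\M_\k$ and with $\Ad T(a,b)(\M_\k')$. That is, it belongs to
$\A_\k(O)$. The vectors $EkE\Om=Ek\Om$ are dense in $\H_1\otimes\H_2$. Finally, $\Om$ is
separating because $\A_\k(O)\subset\M_\k'$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{th:main}, the algebras $\A_\k(O)$ form a local,
Poincar\'e covariant net of positive energy with a cyclic vacuum. The double cones in the
right wedge generate $\M_\k$. The net satisfies Haag duality and the Bisognano-Wichmann
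property, and it is asymptotically complete with S-matrix $e^{i\k P_1P_2}$.
\end{corollary}

\begin{proof}
Locality, covariance and positivity of energy hold for the net of any Borchers triple, with
the boosts given by the modular group \cite{Bor92}. The algebra generated by the double cones
in the right wedge is modular invariant, and $\Om$ is cyclic for it by Theorem \ref{th:main}.
So it equals $\M_\k$ by Takesaki's theorem. The same holds for the left wedge and $\M_\k'$.
Haag duality and the Bisognano-Wichmann property then hold by construction. The scattering
theory of the net is that of the triple, which was determined in \cite{DT11,Tan12}.
\end{proof}

\section{Conclusion and outlook}\label{conclusion}

We have answered the question of strict locality raised in \cite{DT11,Tan12} for the BLS
deformation of every chiral net with a fermionic realization. In contrast to the models
built from inner symmetries in \cite{Tan12}, the local observables carry the whole
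interaction. In particular, the S-matrix of the long string \cite{DFG12}, whose chiral
components are products of $U(1)$-current nets, belongs to a net with local observables in
all sufficiently large double cones.

The proof gives existence but no formula for these observables. It does not establish
additivity, and our constant $C$ is far from optimal. It would be interesting to know whether
the exact threshold is determined by the Hagedorn temperature.

Two hypotheses were used in an essential way. The first is the existence of bounded fields,
which makes the derivations $d_\z$ completely bounded. Conformal nets without a fermionic
realization would need a substitute for them. The second is that a wave acts on the opposite
chiral component by a translation, so that a single smearing suffices in Lemma \ref{lm:cb}.
For the S-matrices of \cite{Tan12} given by other inner functions, the translations are
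replaced by general Longo-Witten endomorphisms, and our estimates do not apply as they stand.

\end{document}
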